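\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,microtype}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Bits}{\{0,1\}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\PZKPCP}{\mathsf{PZK}\text{-}\mathsf{PCP}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\T}{^{\mathsf{T}}}
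\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1.}\ }

\title{A Short Proof of the Zero-Knowledge PCP Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Gur, O'Connor and Spooner (STOC 2025) that $\NP$ and $\NEXP$ have non-adaptive, constant-query PCPs with perfect zero knowledge against any prescribed number $q^*\le 2^{\poly(n)}$ of adaptive queries. The proof treats an ordinary PCP as a black box, and uses neither sumcheck nor any earlier zero-knowledge result. It rests on an explicit system of polynomial equations that has a solution, yet admits a Nullstellensatz refutation on every small set of points. Zero knowledge follows from two changes of variables, and the simulator is Gaussian elimination.
\end{abstract}

\section{Introduction}

By the PCP theorem \cite{AS98,ALMSS98}, membership in an $\NP$ language has a proof that can be verified from $O(1)$ of its bits. A \emph{zero-knowledge} PCP, introduced by Kilian, Petrank and Tardos \cite{KPT97}, is a randomised proof of this kind from which an adversary learns nothing, even after adaptively reading a much larger number $q^*$ of bits. Gur, O'Connor and Spooner \cite{GOS25} showed that perfect zero knowledge is compatible with a constant number of non-adaptive queries. Their results are the following.

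\begin{itheorem}[\cite{GOS25}]\label{thm:nexp}
$\NEXP\subseteq\PZKPCP[\poly(n),1]$. Moreover, each language in $\NEXP$ has a single PCP of exponential length, verified by $O(1)$ non-adaptive bit queries, that is perfect zero knowledge against all polynomial-time adversaries.
\end{itheorem}

\begin{itheorem}[Zero-knowledge PCP theorem \cite{GOS25}]\label{thm:np}
$\NP\subseteq\PZKPCP[\log n,1]$. In particular, given $q^*\le2^{\poly(n)}$, each language in $\NP$ has a PCP of length $\poly(n,q^*)$, verified by $O(1)$ non-adaptive bit queries, that is perfect zero knowledge against $q^*$ adaptive queries. The proof can be generated from a witness in time $\poly(n,q^*)$.
\end{itheorem}

The original proof starts from the zero-knowledge sumcheck PCP that is the main result of a separate paper \cite{GOS24}. It makes that PCP robust, and combines it with an algebraic commitment scheme \cite{CFS17} inside an arithmetisation of $\NEXP$. Two later proofs \cite{GSZ26,PF26} give much shorter PCPs when $q^*$ is polynomial. They do so by tracking what leaks through the recursion of the Ben-Sasson--Sudan PCP and through gap amplification.

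We derive both theorems from one transformation, which needs none of this machinery.

\begin{itheorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:informal}
For every $q^*$, a constant-query PCP with $r$ random bits and length at most $2^r$ can be turned into a non-adaptive constant-query PCP of length $2^r\cdot\poly(q^*)$ that is perfect zero knowledge against $q^*$ queries. The simulator uses fair coins, never fails, and answers $t\le q^*$ queries in time $\poly(n,\log q^*,t)$.
\end{itheorem}

Apart from textbook algebra, we use three classical results, none of which involves zero knowledge. The first is the ordinary PCP theorem for $\NP$ and $\NEXP$. The other two are a low-degree test and a PCP of proximity for circuits, both of which are also ingredients of \cite{GOS25}.

\subsection{Techniques}

The PCP theorem gives a 3-CNF formula that is either satisfiable or far from satisfiable. We commit to each bit of a satisfying assignment $y$ separately, and certify for each clause that the committed bits satisfy it.

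\parhead{A solvable system that looks unsolvable}
Let $m$ be a power of $3$, let $\F$ be a field of size $O(m^2)$ containing a non-cube $g$, and consider the vector of polynomials
\[
Z=(X_1^m-X_2,\ X_2^m-X_3,\ \dots,\ X_{m-1}^m-X_m,\ X_m^m-g).
\]
These have a common zero $\omega$ over an extension of $\F$ of degree $m^m$. Hence no vector of polynomials $u$ satisfies $Z\cdot u=1$. However, for every set $Q\subseteq\F^m$ of fewer than $m^m$ points, some $u$ of degree $O(m^2)$ satisfies $Z\cdot u=1$ \emph{on $Q$}. We call such a $u$ a \emph{local refutation}. Soundness will come from $\omega$, and zero knowledge from $u$.

\parhead{Commitments and certificates}
The commitment to a bit $y_v$ is the table of $f_v=y_v+Z\cdot s_v$, where $s_v$ is a random vector of low-degree polynomials. It is binding because $f_v(\omega)=y_v$. It is hiding on $Q$ because there $f_v=Z\cdot(s_v+y_vu)$, and $s_v+y_vu$ is again uniform.

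A clause asks that $y_{v_j}=b_j$ for some $j\in\{1,2,3\}$, that is, that $P=\prod_j(f_{v_j}-b_j)$ vanish at $\omega$. Its certificate is a vector $G$ with $Z\cdot G=P$, which we randomise by adding $(R-R\T)Z$ for a random matrix $R$ of polynomials. A shift of $R$ shows that on $Q$ this looks exactly like a randomisation of the fake certificate $Pu$. The fake certificate can be computed from the commitments alone.

\parhead{Constant query complexity}
The degree bounds and the identity $Z\cdot G=P$ can be checked together on one random line, so we append a PCP of proximity for each clause and each line. A bit of the resulting proof depends on at most $|\F|$ points. It therefore suffices to take $m^m>q^*|\F|$, and then the tables have $|\F|^m=\poly(q^*)$ entries.

\subsection{Open problems}

Gur, O'Connor and Spooner ask for a black-box way of making a PCP zero knowledge while keeping its parameters \cite[Open Problem 2]{GOS25}. Theorem~\ref{thm:informal} is black-box and keeps the query complexity constant, but it multiplies the length by $\poly(q^*)$. In the white-box constructions of \cite{GSZ26,PF26} the cost of $q^*$ is additive, up to polylogarithmic factors.

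\begin{openproblem}
Can a black-box transformation achieve length $\tilde O(2^r)+\poly(q^*)$?
\end{openproblem}

\subsection{Related work}

The closest work is \cite{GOS25}. We keep its overall plan, which is to build a simulatable algebraic proof and compose it with an ordinary PCP of proximity. The observation that composition preserves zero knowledge, because each inner proof depends on few outer symbols, is theirs. What we replace is the algebraic proof and its analysis.

For $\mathsf{NTIME}(T)$ with $T$ and $q^*$ polynomial, Gur, Spooner and Zeilberger \cite{GSZ26} achieve length $\tilde O(T+(q^*)^2)$ using locally simulatable sheaf codes. Park and Fan \cite{PF26} improve this to $\tilde O(T+q^*)$, with a perfect simulator that runs in expected polynomial time. Their analysis builds on the private PCPs of Bafna and Vyas \cite{BV26} and on the Corvaja--Zannier bound. These lengths are far better than ours, but the stated results do not cover $\NEXP$ or superpolynomial $q^*$. Earlier compilers based on secret sharing and secure computation \cite{DFKNS92,KPT97,IW14,HVW22} need an adaptive verifier, or give a weaker guarantee against malicious queries.

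Several of our ingredients have precedents. Ideal-membership certificates replace sumcheck in the PCP of Ben-Sasson and Sudan \cite{BS08}, and Amireddy et al.\ \cite{ABSSW25} extend them to general varieties. Our commitment is a multivariate form of Shamir's scheme \cite{Sha79} with the secret at a point over an extension field, a device used in \cite{CCHC08}. Doubling the degree in order to vanish on the queried points is familiar from algebraic query complexity \cite{AW09,CFS17}. The masks $(R-R\T)Z$ are the Koszul syzygies of $Z$. Their role, and that of $u$ as a trapdoor, parallels the randomisation and simulation of Groth--Sahai proofs \cite{GS08}; a different antisymmetric mask appears in \cite{GOS24}. Sampling a random polynomial one query at a time goes back to \cite{BCFGRS17}, which builds on \cite{RS05}.

\section{Preliminaries}

We write $\Delta$ for relative Hamming distance. For vector-valued functions, it is the fraction of points at which the two vectors differ.

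\subsection{Polynomials}

Let $\Pol_k$ be the space of polynomials in $\F[X_1,\dots,X_m]$ of total degree at most $k$. Vectors of polynomials are columns, and $Z\cdot u=\sum_iZ_iu_i$. By the Schwartz--Zippel lemma, a nonzero element of $\Pol_k$ vanishes on at most a $k/|\F|$ fraction of $\F^m$.

\begin{fact}[{\cite[Theorem VI.9.1]{Lan02}}]\label{fact:irr}
If $g\in\F$ is not a cube and $N$ is a power of $3$, then $T^N-g$ is irreducible in $\F[T]$.
\end{fact}

The dimension of $\Pol_k$ may be exponential, but its restrictions to small sets are easy to compute.

\begin{lemma}\label{lem:basis}
Given $Q\subseteq\F^m$, a basis of $\Pol_k|_Q\subseteq\F^Q$ can be found in time $\poly(|Q|,k,m,\log|\F|)$.
\end{lemma}
\begin{proof}
The all-ones vector spans $\Pol_0|_Q$. A basis of $\Pol_j|_Q$, together with its pointwise products with $X_1,\dots,X_m$, spans $\Pol_{j+1}|_Q$. Prune these at most $(m+1)|Q|$ vectors to a basis and repeat.
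\end{proof}

\subsection{PCPs}

A PCP consists of a randomised prover, which maps an instance $x$ of length $n$ and a witness to a binary string, and a polynomial-time verifier with oracle access to that string. Honest proofs are always accepted. If $x$ is not in the language, every string is rejected with probability at least $1/2$.

\begin{definition}\label{def:gap}
A \textbf{gap reduction} for a language $L$, with index length $r=r(n)\le\poly(n)$, assigns to each $x$ a 3-CNF formula $\Psi_x$ whose variables and clauses are each indexed by $\Bits^r$, such that:
\begin{itemize}[nosep]
\item $r$ and the $c$-th clause are computable from $x$ and $c$ in time $\poly(n)$;
\item if $x\in L$, then $\Psi_x$ is satisfiable;
\item if $x\notin L$, then every assignment violates at least an $\varepsilon$ fraction of the clauses, for a constant $\varepsilon>0$.
\end{itemize}
\end{definition}

When a clause $c$ is understood, we write it as $\bigvee_{j=1}^3(y_{v_j}=b_j)$, with variables $v_j$ and bits $b_j$. Any constant-query PCP gives a gap reduction: express the test for each random string as a constant-size 3-CNF with fresh auxiliary variables, and pad. We state the PCP theorem in this form.

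\begin{theorem}[\cite{AS98,ALMSS98}; for $\NEXP$ see \cite{BFL91,Mie09}]\label{thm:pcp}
Every language in $\NP$ has a gap reduction with $r=O(\log n)$, in which a satisfying assignment is computable in polynomial time from a witness. Every language in $\NEXP$ has a gap reduction with $r=\poly(n)$.
\end{theorem}

\begin{theorem}[PCP of proximity \cite{BGHSV06,DR06}]\label{thm:pcpp}
For every constant $\delta>0$ there is a verifier that, given a circuit $C$ of size $s$, runs in time $\poly(s)$, tosses $O(\log s)$ coins, and makes $O(1)$ non-adaptive queries to binary strings $w$ and $\pi$, with the following guarantees.
\begin{itemize}[nosep]
\item If $C(w)=1$, it always accepts $w$ with a proof $\pi(C,w)$ computable in deterministic time $\poly(s)$.
\item If $w$ is at distance at least $\delta$ from every input accepted by $C$, then for every $\pi$ it rejects with probability at least $1/2$.
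\end{itemize}
\end{theorem}

\subsection{Zero-knowledge PCPs}

All algorithms receive the query bound $q^*\ge2$ in binary. The \emph{view} of an adversary consists of its coins and the answers to its queries.

\begin{definition}\label{def:zk}
A PCP is \textbf{perfect zero knowledge with query bound $q^*$} if there is a stateful randomised simulator with the following properties. Given only $x$, it answers its first $t\le q^*$ queries in time $\poly(n,\log q^*,t)$. For every $x\in L$, every witness and every adaptive adversary making at most $q^*$ queries, the view has the same distribution against the simulator as against the honest proof.
\end{definition}

Running the adversary against such a simulator gives the black-box simulation required in \cite{GOS25}. It takes strict polynomial time whenever the adversary does, even if $q^*$ is exponential. As in that paper, $\PZKPCP[r,q]$ consists of the languages that, for every $q^*\le2^{\poly(n)}$, have a perfect zero-knowledge PCP with query bound $q^*$ whose verifier tosses $O(r+\log q^*)$ coins and reads $O(q)$ bits.

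\subsection{Low-degree testing}

A \emph{line} is a map $\ell\colon\F\to\F^m$ of the form $\ell(t)=a+ta'$. A random line has $a,a'\in\F^m$ uniform and independent, so each of its points is uniform.

\begin{theorem}[\cite{FS95}]\label{thm:ldt}
There is a constant $\kappa\ge6$ such that the following holds whenever $|\F|\ge\kappa D$. Let $f\colon\F^m\to\F$, and for each line $\ell$ let $h_\ell$ be a univariate polynomial of degree at most $D$. If $\mathbb{E}_\ell[\Delta(f\circ\ell,h_\ell)]\le1/16$, then $f$ is within distance $1/8$ of $\Pol_D$.
\end{theorem}

The standard vector-valued version follows by linearity.

\begin{corollary}\label{cor:ldt}
Let $|\F|\ge\kappa D$ and $\Phi\colon\F^m\to\F^k$, and for each line $\ell$ let $h_\ell$ be a $k$-tuple of univariate polynomials of degree at most $D$. If $\mathbb{E}_\ell[\Delta(\Phi\circ\ell,h_\ell)]\le1/16$, then $\Delta(\Phi,\hat\Phi)\le1/4$ for some $\hat\Phi\in\Pol_D^k$.
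\end{corollary}
\begin{proof}
For each $\lambda\in\F^k$, Theorem~\ref{thm:ldt} gives $p_\lambda\in\Pol_D$ within $1/8$ of $\lambda\cdot\Phi$. For $t\in\F$ and $\mu\in\F^k$, the polynomials $p_{\lambda+t\mu}$ and $p_\lambda+tp_\mu$ are within $3/8$ of each other, and so are equal. Thus $p_\lambda=\lambda\cdot\hat\Phi$ for some $\hat\Phi\in\Pol_D^k$. Wherever $\Phi$ and $\hat\Phi$ differ, so do $\lambda\cdot\Phi$ and $\lambda\cdot\hat\Phi$ for at least half of all $\lambda$. Averaging over $\lambda$ gives $\frac12\Delta(\Phi,\hat\Phi)\le1/8$.
\end{proof}

\section{Local refutations}\label{sec:ref}

This section proves the algebraic lemma on which the construction rests. All parameters are determined by one integer $m\ge3$, a power of $3$ that we choose in Section~\ref{sec:final}. Set
\[
d=2m^2,\qquad D=7d,\qquad |\F|=\text{the least power of $4$ that is at least $\kappa D$}.
\]
Since $3$ divides $|\F|-1$, there is a non-cube $g\in\F$. Both $\F$ and $g$ can be found by exhaustive search in time $\poly(m)$. Define $Z=(Z_1,\dots,Z_m)$ by
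\[
Z_i=X_i^m-X_{i+1}\quad(i<m),\qquad Z_m=X_m^m-g.
\]

\begin{lemma}\label{lem:ref}
The vector $Z$ has the following two properties.
\begin{enumerate}[label=(\roman*),nosep]
\item There are a field $\mathbb K\supseteq\F$ and a point $\omega\in\mathbb K^m$ with $Z(\omega)=0$.
\item Every $Q\subseteq\F^m$ with $|Q|<m^m$ has a \textbf{local refutation}: a vector $u\in\Pol_d^m$ with $Z\cdot u=1$ on $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=m^m$. By Fact~\ref{fact:irr}, a root $\theta$ of $T^N-g$ generates a field $\mathbb K$ with basis $1,\theta,\dots,\theta^{N-1}$ over $\F$. The point $\omega=(\theta,\theta^m,\dots,\theta^{m^{m-1}})$ satisfies (i).

Call a polynomial \emph{reduced} if its degree in each variable is less than $m$. Writing exponents in base $m$, we see that the $N$ reduced monomials evaluate at $\omega$ to $1,\theta,\dots,\theta^{N-1}$. So evaluation at $\omega$ is a linear bijection from the reduced polynomials to $\mathbb K$.

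As $|Q|<N$, some nonzero reduced polynomial $p$ vanishes on $Q$. Then $p(\omega)\ne0$, so there is a reduced $p'$ with $p'(\omega)=1/p(\omega)$. Now divide $1-pp'\in\Pol_d$ by $Z$: as long as there is a term of the form $M\cdot X_i^m$, subtract $M\cdot Z_i$, which replaces that term by one of lower degree. This ends with
\[
1-pp'=Z\cdot u+e,\qquad u\in\Pol_d^m,\quad e\text{ reduced}.
\]
Evaluating at $\omega$ gives $e(\omega)=0$, and hence $e=0$. Since $p$ vanishes on $Q$, we get $Z\cdot u=1$ there.
\end{proof}

The field $\mathbb K$ appears only in the analysis; no algorithm computes in it.

\section{A simulatable encoding of satisfying assignments}\label{sec:enc}

In this section we encode a satisfying assignment by low-degree polynomials, and show that their values at fewer than $m^m$ points can be sampled without knowing the assignment.

\begin{lemma}\label{lem:enc}
Let $y$ satisfy $\Psi_x$. Construction~\ref{con:enc} outputs $f_v\in\Pol_D$ for each variable $v$ and $G_c\in\Pol_D^m$ for each clause $c$, with the following properties.
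\begin{enumerate}[label=(\roman*)]
\item For each clause $c$,
\begin{equation}\label{eq:id}
\prod_{j=1}^3(f_{v_j}-b_j)=Z\cdot G_c .
\end{equation}
\item There is a sampler that, given only $x$ and $m$, answers adaptive queries for values $f_v(a)$ and $G_c(a)$ with exactly the true joint distribution, provided that the queries involve fewer than $m^m$ distinct points $a\in\F^m$. It answers $t$ queries in time $\poly(n,m,t)$, using fair coins.
\end{enumerate}
\end{lemma}

\begin{mdframed}[nobreak=true]
\begin{construction}\label{con:enc}
The encoding of a satisfying assignment $y$. All random choices are uniform and independent.
\begin{enumerate}[leftmargin=*]
\item For each variable $v$, sample $s_v\in\Pol_d^m$ and output $f_v=y_v+Z\cdot s_v$.
\item For each clause $c$, let $j$ be the first index with $y_{v_j}=b_j$. Sample $R_c\in\Pol_{6d}^{m\times m}$ and output
\[
G_c=H_c+(R_c-R_c\T)Z,\qquad\text{where}\quad H_c=s_{v_j}\prod_{i\ne j}(f_{v_i}-b_i).
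\]
\end{enumerate}
\end{construction}
\end{mdframed}

\begin{proof}[Proof of Lemma~\ref{lem:enc}(i)]
The degrees of $f_v$, $H_c$ and $G_c$ are at most $2d$, $5d$ and $7d=D$, respectively. Let $P_c$ denote the left side of \eqref{eq:id}. Since $Z\cdot s_{v_j}=f_{v_j}-b_j$ for the chosen $j$, we have $Z\cdot H_c=P_c$. The mask contributes $Z\T R_cZ-Z\T R_c\T Z=0$.
\end{proof}

For part (ii), we first find the distribution of the answers to a fixed set of queries. A query is a pair $(v,a)$ or $(c,a)$. For a set $S$ of queries, let $S_v$ and $S_c$ be the sets of points at which $f_v$ and $G_c$ are queried. Call $S$ \emph{closed} if $S_c\subseteq S_v$ whenever $v$ occurs in $c$. For $Q\subseteq\F^m$, define the linear spaces
\[
U(Q)=\{(Z\cdot s)|_Q: s\in\Pol_d^m\},\qquad
W(Q)=\{((R-R\T)Z)|_Q: R\in\Pol_{6d}^{m\times m}\}.
\]

\begin{claim}\label{claim:uniform}
Let $S$ be closed, and let $u$ be a local refutation for the set of points occurring in $S$. The answers $\beta_v=f_v|_{S_v}$ and $\gamma_c=G_c|_{S_c}$ are jointly uniform on the solutions of
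\begin{equation}\label{eq:view}
\beta_v\in U(S_v)\ \text{ for all $v$},\qquad
\gamma_c\in\Big(u\prod_{j=1}^3(\beta_{v_j}-b_j)\Big)\Big|_{S_c}+W(S_c)\ \text{ for all $c$}.
\end{equation}
\end{claim}
\begin{proof}
On $S_v$ we have $f_v=Z\cdot(s_v+y_vu)$, and $s_v+y_vu$ is uniform in $\Pol_d^m$. So the $\beta_v$ are independent and uniform in the spaces $U(S_v)$.

Now fix all the $s_v$, which fixes every $H_c$ and $P_c$. The entries of $uH_c\T$ have degree at most $6d$, so the matrices $R'_c=R_c-uH_c\T$ are independent and uniform in $\Pol_{6d}^{m\times m}$. Substituting,
\[
G_c=H_c+u\,(Z\cdot H_c)-H_c\,(Z\cdot u)+\big(R'_c-(R'_c)\T\big)Z .
\]
On $S_c$ we have $Z\cdot u=1$, so there $G_c=uP_c+(R'_c-(R'_c)\T)Z$. Hence the $\gamma_c$ are independent and uniform in the cosets in \eqref{eq:view}. These cosets depend on the $s_v$ only through the $\beta_v$, and their sizes $|W(S_c)|$ are fixed. All solutions of \eqref{eq:view} are therefore equally likely.
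\end{proof}

The system \eqref{eq:view} does not mention $y$. Its solution set is the support of the true answers, so it does not depend on the choice of $u$ either. The sampler only has to maintain a solution.

\begin{proof}[Proof of Lemma~\ref{lem:enc}(ii)]
Precede each query $(c,a)$ by the queries $(v_1,a),(v_2,a),(v_3,a)$. This adds no new points, and keeps the set of queries closed at all times. The sampler answers a repeated query as before. It answers a new query with a uniformly random value among those that, together with the previous answers, satisfy \eqref{eq:view} for the enlarged set of queries.

\parhead{Correctness}
Fix the adversary's coins and a transcript of positive probability, with query set $S$. These determine the next query, and hence the enlarged set $S'$. The true encoding produces this transcript exactly when it takes the recorded values on $S$. By Lemma~\ref{lem:ref} and Claim~\ref{claim:uniform}, its values on $S'$ are uniform on the solutions of \eqref{eq:view}. Conditioned on the transcript, the next answer is thus uniform among the values that complete a solution. This is the sampler's rule, so the two distributions agree by induction.

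\parhead{Efficiency}
Let $Q$ be the set of points in $S'$. Lemma~\ref{lem:basis} gives bases of $\Pol_d|_Q$ and $\Pol_{6d}|_Q$, and hence spanning sets for the spaces $U(S'_v)$ and $W(S'_c)$. We obtain the values on $Q$ of a local refutation by solving the linear system $Z\cdot u=1$ for $u\in(\Pol_d|_Q)^m$.

The new answer occurs in just one condition of \eqref{eq:view}, the one for the polynomial being queried. Indeed, if $(v,a)$ is new, then by closedness no clause containing $v$ has been queried at $a$. With the previous answers fixed, that one condition is affine, so Gaussian elimination finds the affine space of permitted answers. As $|\F|$ is a power of $2$, fair coins sample from this space exactly. Each step takes time $\poly(n,m,t)$.
\end{proof}

\section{Constant-query zero-knowledge PCPs for NP and NEXP}\label{sec:final}

It remains to check the encoding with $O(1)$ bit queries, which takes one round of standard proof composition \cite{AS98,BGHSV06,DR06}.

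\begin{theorem}\label{thm:main}
Let $L$ have a gap reduction with index length $r$, and let $q^*\ge2$. Then Construction~\ref{con:pcp} is a PCP for $L$ of length $2^r\cdot\poly(q^*)$ that is perfect zero knowledge with query bound $q^*$. Its verifier makes $O(1)$ non-adaptive bit queries, tosses $O(r+\log q^*)$ coins, and runs in time $\poly(n,\log q^*)$. Given a satisfying assignment of $\Psi_x$, its prover runs in time $\poly(n,2^r,q^*)$.
\end{theorem}

Let $m\ge3$ be the least power of $3$ with $m^m>q^*|\F|$, where $\F$ is the field of size $O(m^2)$ from Section~\ref{sec:ref}. If $m>3$, minimality gives $(m/3)^{m/3}\le q^*\cdot O(m^2)$. Hence
\begin{equation}\label{eq:size}
m\log m=O(\log q^*)\qquad\text{and}\qquad|\F|^m=\poly(q^*).
\end{equation}

We write symbols in binary using the Reed--Solomon code concatenated with the Hadamard code. That is, viewing elements of $\F$ as vectors over $\F_2$, we encode $w\in\F^m$ by the \emph{block}
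\[
\Enc(w)=\Big(\big\langle s,\textstyle\sum_iw_it^{i-1}\big\rangle\Big)_{s,t\in\F}\in\Bits^{|\F|^2}.
\]
A scalar $w$ is encoded as the vector $(w,0,\dots,0)$. This code has distance at least $\frac12(1-m/|\F|)\ge1/4$. It is $\F_2$-linear, so codewords can be recognised and inverted in time $\poly(m)$.

For a clause $c$ and a line $\ell$, call $h=(h_1,h_2,h_3,h_4)\colon\F\to\F\times\F\times\F\times\F^m$ \emph{valid} if each of its $m+3$ coordinates is a polynomial of degree at most $D$ and
\[
\prod_{j=1}^3(h_j(t)-b_j)=Z(\ell(t))\cdot h_4(t)\qquad\text{for all }t\in\F.
\]
Let $C_{c,\ell}$ be a circuit that takes $4|\F|$ blocks and accepts exactly the strings $(\Enc(h_j(t)))_{j\le4,\,t\in\F}$ with $h$ valid. It can be built from $b_1,b_2,b_3$ and $\ell$ in time $\poly(m)$. We use Theorem~\ref{thm:pcpp} with $\delta=2^{-10}$.

\begin{mdframed}[nobreak=true]
\begin{construction}\label{con:pcp}
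A perfect zero-knowledge PCP for $L$.

\smallskip\noindent\textbf{Proof:}
\begin{enumerate}[nosep,leftmargin=*]
\item Apply Construction~\ref{con:enc} to a satisfying assignment of $\Psi_x$. Write the blocks $\Enc(f_v(a))$ and $\Enc(G_c(a))$ for all $v$, $c$ and $a\in\F^m$.
\item For each clause $c$ and line $\ell$, let $w_{c,\ell}$ consist of the blocks for $f_{v_1},f_{v_2},f_{v_3},G_c$ at the points $\ell(t)$, $t\in\F$. Write the proof of proximity $\pi_{c,\ell}=\pi(C_{c,\ell},w_{c,\ell})$.
\end{enumerate}

\smallskip\noindent\textbf{Verifier:} Repeat the following $\lceil64/\varepsilon\rceil$ times independently, and accept if every round accepts.
\begin{enumerate}[nosep,leftmargin=*]
\item Choose a random clause $c$ and a random line $\ell$.
\item Run the verifier of Theorem~\ref{thm:pcpp} on $C_{c,\ell}$, with oracles $w_{c,\ell}$ and $\pi_{c,\ell}$.
\end{enumerate}
\end{construction}
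\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Completeness holds because, by Lemma~\ref{lem:enc}(i), each $C_{c,\ell}$ accepts the honest $w_{c,\ell}$.

\parhead{Zero knowledge}
Each bit of the proof is a deterministic function, computable in time $\poly(n,m)$, of the values of at most four of the $f_v$ and $G_c$ on one line. The simulator obtains these values from the sampler of Lemma~\ref{lem:enc}(ii) and computes the bit. In total, $q^*$ bit queries involve at most $q^*|\F|<m^m$ points, so the simulation is exact. By \eqref{eq:size}, $t$ queries take time $\poly(n,\log q^*,t)$.

\parhead{Soundness}
Let $x\notin L$ and fix any proof string. Decode each block to a scalar or vector, as appropriate, with nearest encoding. This gives functions $f_v^*\colon\F^m\to\F$ and $G_c^*\colon\F^m\to\F^m$. Let $\hat f_v\in\Pol_D$ be nearest to $f_v^*$. Set $y_v=1$ if $\hat f_v(\omega)=1$, and $y_v=0$ otherwise. This assignment violates at least an $\varepsilon$ fraction of the clauses. Fix a violated clause $c$, so that
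\begin{equation}\label{eq:violated}
\hat f_{v_j}(\omega)\ne b_j\qquad\text{for }j=1,2,3.
\end{equation}
Put $\Phi=(f^*_{v_1},f^*_{v_2},f^*_{v_3},G^*_c)$, and let $\eta(\ell)$ be the distance from $\Phi\circ\ell$ to the nearest valid function for $c$ and $\ell$.

We claim that $\mathbb{E}_\ell[\eta(\ell)]>1/16$. Suppose not. By Corollary~\ref{cor:ldt}, $\Phi$ is within $1/4$ of some $\hat\Phi\in\Pol_D^{m+3}$. For $j\le3$, the $j$-th coordinate of $\hat\Phi$ and $\hat f_{v_j}$ are both within $1/4$ of $f^*_{v_j}$, so they are equal. Valid functions satisfy \eqref{eq:id} at every point of their line, so $\Phi$ violates \eqref{eq:id} on at most a $1/16$ fraction of $\F^m$. Thus $\hat\Phi$ satisfies it on a fraction at least $11/16>3D/|\F|$. Both sides have degree at most $3D$, so $\hat\Phi$ satisfies \eqref{eq:id} as a polynomial identity. Evaluating at $\omega$ gives $\prod_j(\hat f_{v_j}(\omega)-b_j)=0$ in the field $\mathbb K$, which contradicts \eqref{eq:violated}.

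It follows that $\eta(\ell)\ge1/32$ for at least a $1/32$ fraction of the lines. Take such a line and any valid $h$. For each $t$ with $\Phi(\ell(t))\ne h(t)$, one of the four blocks at $\ell(t)$ was decoded to a value other than the corresponding $h_j(t)$. That block is at distance at least $1/8$ from $\Enc(h_j(t))$. So $w_{c,\ell}$ is at distance at least $\frac1{32}\cdot\frac14\cdot\frac18=\delta$ from every input accepted by $C_{c,\ell}$. One round therefore rejects with probability at least $\varepsilon\cdot\frac1{32}\cdot\frac12=\varepsilon/64$, and the verifier accepts with probability at most $1/e<1/2$.

\parhead{Efficiency}
The proof has $2^{r+1}|\F|^m$ blocks and $2^r|\F|^{2m}$ proofs of proximity, each of length $\poly(m)$. One round tosses $r+2m\log|\F|+O(\log m)$ coins, takes time $\poly(n,m)$, and makes $O(1)$ non-adaptive queries. Each polynomial handled by the prover has at most $(D+1)^m\le|\F|^m$ coefficients. The stated bounds now follow from \eqref{eq:size}.
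\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:nexp} and~\ref{thm:np}]
Apply Theorem~\ref{thm:main} to the reductions of Theorem~\ref{thm:pcp}. For every $q^*\le2^{\poly(n)}$ the verifier runs in polynomial time. Taking $r=O(\log n)$ gives Theorem~\ref{thm:np}, and taking $r=\poly(n)$ gives $\NEXP\subseteq\PZKPCP[\poly(n),1]$.

For the second statement of Theorem~\ref{thm:nexp}, take $q^*=2^{n+1}$, and let the prover use the lexicographically first satisfying assignment of $\Psi_x$. A polynomial-time adversary respects this query bound on all but finitely many instances. On those instances, its simulator runs the honest prover.
\end{proof}

\end{document}
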